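# The Boson peak and the saddle–phonon transition in a solvable energy landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Boson peak has been attributed to a transition among the stationary points of the energy, from minima with phonons to saddles without them. Its exponents were derived by resumming diagrams for random particle positions. We derive the transition without a closure approximation for the stationary points of a translation-invariant anharmonic energy, on three-dimensional networks that may be topologically disordered. The number $n$ of displacement components tends to infinity, with errors uniform in the volume. The excess modes start at a frequency linear in the distance $\Delta$ to the threshold energy. The critical density of states is proportional to $\omega^2$, the excess over Debye is finite and explicit, and the fraction of unstable modes grows as $\Delta^{3/2}$. For arbitrary bond disorder strengths and weak bare springs, the most numerous stable states reach the critical spectrum without tuning.

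## 1. Introduction

The vibrational density of states (VDOS) $g(\omega)$ of a glass exceeds the Debye law in the THz range. This excess, the Boson peak, usually moves to lower frequency as the glass is heated.

Ciliberti, Grigera, Martín-Mayor, Parisi and Verrocchio [1,2] related it to a transition from minima to saddles. From the cactus approximation of Euclidean random matrix theory they obtained a crossover frequency proportional to $\Delta$, a critical VDOS $\omega^{3/2}$, a height $\Delta^{-1/2}$ and a fraction $\Delta^{5/2}$ of unstable modes. Their calculation uses random positions in place of stationary points, and the energy is identified with the control parameter afterwards.

It was later found that this resummation misses Rayleigh scattering [3], and improved self-consistent theories were proposed [4]. Heterogeneous elasticity and effective medium theory [5,6], still in use for interpreting simulations [7], predict an $\omega^2$ excess. It starts at a frequency proportional to the square root of the distance to the instability. These theories are approximations for a prescribed ensemble of springs.

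Exact treatments of energy landscapes exist for infinite-dimensional models [8,9] and for pinned elastic manifolds [10,11]. Neither class has acoustic phonons.

Here we solve a landscape that has phonons, a finite-dimensional disordered geometry and a saddle–phonon transition. We use a large-$n$ limit in the spirit of Wegner [12], and the counting method of [9–11]. The $\omega^2$ law and its square-root edge were anticipated in [5,6,8]. What is new is their proof for stationary points on a disordered network, the exact amplitude, the exponents as functions of the energy, and the self-organization result of Section 5.

## 2. The stationary points of an elastic network

Consider a stable harmonic network of unit masses, with scalar or central-force springs. Bond $e$ has elongation $b_e\cdot u$, its spring constant being absorbed in $b_e$. The dynamical matrix is $L=\sum_e b_eb_e^T$, a Euclidean random matrix when the nodes are amorphous. We discard the rigid motions, so that $L>0$ on $\mathbb R^D$, and set

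$$A=L^{-1},\qquad y_e=A^{1/2}b_e,\qquad r_e=|y_e|^2 .$$

Then $\sum_e y_ey_e^T=1$, $r_e\le1$ and $\sum_e r_e=D$. We assume throughout:

**(A)** $\|L\|\le\Lambda$ and $r_e\ge r_0>0$.

Constants may depend on $\Lambda$ and $r_0$, but not on $D$.

Now give each coordinate $n$ components, so that there are $K=nD$ degrees of freedom and the elongation $u_e$ lies in $\mathbb R^n$. The energy is

$$E(u)=\sum_e\Big[\frac\kappa2|u_e|^2+\sqrt{r_e}\,V_e\big(u_e/\sqrt{r_e}\big)\Big],\qquad \kappa>0. \tag{1}$$

The $V_e$ are independent centred Gaussian fields with covariance $nB(|v-v'|^2/2n)$. Here $B$ is the Laplace transform of a positive measure with finite moments. We normalize $B''(0)=1$ and write $B_0=B(0)$ and $B_1=-B'(0)$, so that $B_0\ge B_1^2>0$.

The energy depends only on elongations, so translation invariance is exact. Since $r_e$ is the thermal mean square elongation in the harmonic network, each potential varies on the scale of the thermal motion of its bond. On a lattice with equivalent bonds the potentials are identically distributed. Section 5 treats a case in which this normalization is not imposed.

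Let $\tau$ be the normalized trace. For a bond function $f$ and a matrix $X$ define

$$\langle f\rangle=\frac1D\sum_e r_ef_e,\qquad [f]=\sum_e f_e\,y_ey_e^T,\qquad \widehat X_e=\frac{y_e^TXy_e}{r_e}.$$

Norms $\|f\|_p$ refer to $\langle\cdot\rangle$. We have $\tau([f]X)=\langle f\widehat X\rangle$ and, for real $f$, $[f]^2\le[f^2]$. The map $Pf=\widehat{[f]}$ is a reversible Markov matrix, with entries $P_{ee'}=(y_e\cdot y_{e'})^2/r_e$.

Differentiating the covariance at one point gives

$$V_e''=W_e+\xi_e,\qquad V_e=-nB_1\xi_e+\tilde V_e .$$

Here $W_e$ is a GOE matrix with off-diagonal variance $1/n$. The scalars $\xi_e$ and $\tilde V_e$ have variances $1/n$ and $n(B_0-B_1^2)$. The gradient $\nabla V_e$ has covariance $B_1$ times the identity. These four quantities are independent. The Hessian of (1) is therefore

$$H=L^{1/2}ML^{1/2},\qquad M=[m]+S,\qquad S=\sum_e\frac{y_ey_e^T}{\sqrt{r_e}}\otimes W_e, \tag{2}$$

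with independent $m_e=\kappa+\xi_e/\sqrt{r_e}$.

Let $S_\infty$ be obtained by replacing the $W_e$ with free semicircular variables. For a matrix $Z$ with $\operatorname{Im}Z>0$, let $\mathcal G$ be the partial trace of $(Z+S_\infty)^{-1}$ over these variables. It is the unique solution with $\operatorname{Im}\mathcal G<0$ of the Dyson equation [13]

$$\mathcal G^{-1}=Z-[\widehat{\mathcal G}]. \tag{3}$$

For scalar $Z$ the solution is scalar. Hence, on every network, $S_\infty$ has the semicircle law $\sigma$ on $[-2,2]$.

### The phase transition

We parametrize the energy per degree of freedom by $x>0$:

$$\mu(x)=\begin{cases}2x,&x\le1,\\ x+1/x,&x\ge1,\end{cases}\qquad
\varepsilon(x)=\frac{B_1}{2x}-B_1\big(\mu(x)-\kappa\big)-\frac{B_0-B_1^2}{B_1}(x-\kappa). \tag{4}$$

The function $\varepsilon(x)$ decreases strictly from $+\infty$ to $-\infty$. Let $N_x(\lambda)$ be the spectral distribution function of $L^{1/2}(\mu(x)+S_\infty)L^{1/2}$. Let $\mathcal N$ be the mean number of stationary points with $|E/K-\varepsilon(x)|\le\delta$.

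**Theorem 1.** *Fix $x>0$ and $\varrho>0$. For small $\delta$ and then large $n$, uniformly over networks satisfying (A), we have $|K^{-1}\ln\mathcal N-\Sigma(x)|\le\varrho$, where $\Sigma(x)$ is the value of (9) at the point (10). Apart from a set of mean size at most $e^{-cK}\mathcal N$, with $c>0$, these stationary points have two properties:*

- *the eigenvalue distribution of $H$ is within Lévy distance $\varrho$ of $N_x$;*
- *the fraction of unstable modes is within $\varrho$ of*

$$f_u(x)=\frac1\pi\Big(\arccos x-x\sqrt{1-x^2}\Big)\ \ (x<1),\qquad f_u(x)=0\ \ (x\ge1). \tag{5}$$

The transition is thus at $\varepsilon_c=\varepsilon(1)$. For $x\ge1$,

$$\Sigma(x)=\frac12\Big[\ln\frac x\kappa-1+\frac\kappa x-\frac{B_0}{B_1^2}(x-\kappa)^2\Big],$$

which is positive at the threshold when $\kappa$ is small.

*Proof.* **Counting.** Use the coordinates $\psi=L^{1/2}u$. The random force $\sum_e y_e\otimes\nabla V_e$ has covariance $B_1$ times the identity, and at a stationary point it equals $-\kappa\psi$. The field is smooth and its gradient is nondegenerate, so the Kac–Rice formula [14] applies. After integration over $\psi$, the mean number of stationary points with a given property of the energy and Hessian is

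$$\kappa^{-K}\,\mathbb E\big[\,|\det M|\ \mathbf 1_{\rm property}\big]. \tag{6}$$

In this expectation,

$$\frac EK=\frac{B_1}{2\kappa}\,q-B_1(\bar m-\kappa)+\sqrt{B_0-B_1^2}\;\zeta ,\qquad \bar m=\langle m\rangle .$$

Here $Kq$ is a $\chi^2$ variable with $K$ degrees of freedom, and $\bar m-\kappa$ and $\zeta$ are centred Gaussians of variance $1/K$. The variables $q$, $\zeta$, $\bar m$, $m_\perp=m-\bar m$ and $W$ are independent.

**Finite-$n$ errors.** We have $\mathbb ES^2=1+1/n$. Moreover $\operatorname{tr}S^2\le\sum_e\operatorname{tr}W_e^2$, because the symmetric matrix $(y_e\cdot y_{e'})^2/\sqrt{r_er_{e'}}$ is similar to $P$. The covariance matrix of the entries of $S$ therefore has norm at most $2/n$.

We use Theorem 2.8 of [15]. For a self-adjoint Gaussian matrix $X$, the mean resolvent at distance $t$ from the real axis differs in norm from that of the free model by at most

$$t^{-5}\,\|\operatorname{Cov}X\|\;\|\mathbb E(X-\mathbb EX)^2\| .$$

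Thus the mean resolvent of $[m]+S$ is within $O\big(n^{-1}(t^{-5}+t^{-2})\big)$ of the solution of (3), uniformly in $m$ and $D$. The $t^{-2}$ term accounts for the factor $1+1/n$. The same estimate holds for $H$.

If $\chi$ has Lipschitz constant $\ell$, then $\operatorname{tr}\chi(M)$ is Lipschitz in the underlying standard Gaussians of $W$, with constant $\ell\sqrt{2K/n}$. By Gaussian concentration, a fixed deviation of the spectrum of $\mu+S$, or of $L^{1/2}(\mu+S)L^{1/2}$, from its free limit has probability at most $e^{-cnK}$.

Take next $\chi(\lambda)=\ln|\lambda+it|$. Its mean is obtained by integrating the resolvent estimate from $t$ to infinity. Concentration then gives

$$\big(\mathbb E_W\det{}^2M\big)^{1/2}\le e^{K(\Phi_t(m)+o(1))},\qquad \Phi_t(m)=\tau\ln\big|[m]+S_\infty+it\big| . \tag{7}$$

Here and in the rest of this proof, $o(1)$ refers to $n\to\infty$, uniformly in $m$ and $D$.

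**Nonuniform curvatures.** We claim that

$$\Phi_t(m)\le\Phi_t(\bar m)+\tfrac14\|m_\perp\|_2^2 . \tag{8}$$

The argument adapts the concavity idea of [11] and the stability bound of [16].

Solve (3) with $Z=[m]+it$, and define $\mathcal Bf=\widehat{\mathcal G[f]\mathcal G}$. Its entries are $(y_e^T\mathcal Gy_{e'})^2/r_e$. The imaginary part of (3) shows that $v=-\operatorname{Im}\widehat{\mathcal G}>0$ satisfies $v>|\mathcal B|v$, where $|\mathcal B|$ is the entrywise modulus. The Schur test gives $\|\mathcal B\|_{2\to2}<1$.

Vary $m$ in a real direction $f$. Then $\Phi_t'=\operatorname{Re}\langle f\widehat{\mathcal G}\rangle$, and $\widehat{\mathcal G}'=-\mathcal B\tilde f$ with $\tilde f=f+\mathcal B\tilde f$. Consequently

$$2\Phi_t''=-2\operatorname{Re}\langle f\,\mathcal B\tilde f\rangle=\|f\|_2^2-\|\tilde f\|_2^2+\|\mathcal B\tilde f\|_2^2\le\|f\|_2^2 .$$

At constant $m$ the function $\widehat{\mathcal G}$ is constant, so $\Phi_t'$ vanishes in the direction $m_\perp$. This proves (8).

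**Upper bound.** The variable $Q=K\|m_\perp\|_2^2$ is $\chi^2$ with fewer than $D/r_0$ degrees of freedom. Hence $\mathbb Ee^{3Q/8}\le2^{D/r_0}=e^{o(K)}$. The last term of (8) therefore contributes nothing to the exponential rate, and a restriction $\|m_\perp\|_2>\varrho'$ lowers the bound on the rate by $\varrho'^2/8$.

For constant arguments, $0\le\Phi_t-\Phi\le t$, where $\Phi(\bar m)=\int\ln|\bar m+\lambda|\,d\sigma$. Taking $t$ small, Laplace's method bounds the rate of (6) by the supremum, over the allowed values, of

$$\Psi=\Phi(\bar m)-\frac{(\bar m-\kappa)^2}2-\frac{q-1-\ln q}2-\frac{\zeta^2}2-\ln\kappa . \tag{9}$$

We have $\Phi'(\bar m)=\bar m/2$ on $[-2,2]$, and $\Phi'(x+1/x)=1/x$ for $x\ge1$. The function $\Psi$ is strictly concave and has compact upper level sets, and the energy is affine in its arguments.

Write the Lagrange multiplier of the energy as $(x-\kappa)/B_1$. The unique maximum is at

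$$\bar m=\mu(x),\qquad q=\frac\kappa x,\qquad \zeta=-\frac{x-\kappa}{B_1}\sqrt{B_0-B_1^2}. \tag{10}$$

Its energy is $\varepsilon(x)$ of (4).

For small $\delta$, points with $\|m-\mu(x)\|_2>\varrho'$ therefore have a rate strictly below $\Sigma(x)$. By Cauchy–Schwarz and (7), so do points with an atypical spectrum of $\mu+S$ or $L^{1/2}(\mu+S)L^{1/2}$.

For the remaining points, $\tau[m-\mu]^2\le\varrho'^2$. By the Hoffman–Wielandt inequality, $H$ has a spectrum close to $N_x$, and $M$ has a spectrum close to the semicircle centred at $\mu(x)$. The matrices $H$ and $M$ have the same index by Sylvester's law of inertia. The semicircle tail is (5).

**Lower bound.** Restrict $\bar m$, $q$ and $\zeta$ to short intervals around (10). Call the first interval $I$. Jensen's inequality bounds the mean of $|\det M|$, for $\bar m$ uniform in $I$, from below by

$$\exp\mathbb E\operatorname{tr}\chi_I([m_\perp]+S),\qquad \chi_I(\lambda)=\frac1{|I|}\int_I\ln|v+\lambda|\,dv .$$

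The function $\chi_I$ is continuous and bounded below. Since $\mathbb E\|m_\perp\|_2^2\le1/(nr_0)$, the mean spectrum of $[m_\perp]+S$ tends to $\sigma$. The normalized exponent is thus at least $|I|^{-1}\int_I\Phi-o(1)$. Shrinking the intervals gives $\mathcal N\ge e^{K(\Sigma(x)-o(1))}$. ∎

Theorem 1 describes the annealed ensemble, in which each stationary point of each sample counts once. For $\kappa\ge1$ it also yields a statement about typical samples. The unconstrained maximum of $\Psi$ is then zero, at $x=\kappa$. The upper bound and Markov's inequality show that, with probability at least $1-e^{-cK}$, every stationary point has a spectrum close to $N_\kappa$. This includes the ground state.

## 3. Boson peak near the threshold energy

We now take a sequence of networks with $D\to\infty$. Let $N_L$ be the integrated density of eigenvalues of $L$, and define

$$G_0=\tau(A),\qquad w=\widehat A,\qquad \mathcal E(f)=\langle f(1-P)f\rangle=\langle f^2\rangle-\tau[f]^2 .$$

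The number $G_0=\langle w\rangle$ is the mean of $\omega^{-2}$ over the harmonic modes. The form $\mathcal E$ measures how fast $f$ varies from bond to bond. We make two assumptions, both about the harmonic network alone.

**(B)** *Phonons.* $N_L(\lambda)\le C\lambda^{3/2}$ for every network. Moreover $N_L$ converges, and its limit is $\alpha\lambda^{3/2}+o(\lambda^{3/2})$ at small $\lambda$.

**(C)** *Self-averaging.* $\|w\|_{3/2}\le C$. For each $\varrho>0$ there is $\varrho'>0$ such that, in all large networks, $\|f\|_3\le1$ and $\mathcal E(f)\le\varrho'$ imply $|\langle f(w-G_0)\rangle|\le\varrho$.

Examples are given in Section 4. By (B), $G_0$ converges. In the next statement $N_x$ denotes any infinite-volume limit point.

**Theorem 2.** *Assume (A)–(C).*

*(i) For $1\le x\le2$ and all $\omega$, $N_x(\omega^2)\le C\omega^3$. As $\omega\to0$, uniformly in these $x$,*

$$N_x(\omega^2)=\frac{\alpha\,\omega^3}{x^{3/2}}+\frac2{3\pi}\Big[G_0\,\omega^2-(x-1)^2\Big]_+^{3/2}+o(\omega^3). \tag{11}$$

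*(ii) For fixed $0<x<1$, as $\lambda\to0$,*

$$N_x(\lambda)=f_u(x)+\frac{\varphi}{\pi}\lambda+O(|\lambda|^{9/8}),\qquad \varphi=G_0\sqrt{1-x^2}. \tag{12}$$

*Proof of (i).* For $s>0$ let $\mathcal G$ be the partial trace of $(\mu+S_\infty+sA)^{-1}$. The operator being inverted is positive, and (3) holds by continuity. Comparison with $\mu+S_\infty+s/\Lambda$ gives $0<\mathcal G\le1/x$. Hence $h=1/x-\widehat{\mathcal G}$ lies in $[0,1]$, and

$$\mathcal G=(x+[h]+sA)^{-1},\qquad G(s):=\int\frac{dN_x}{\lambda+s}=\tau(A\mathcal G).$$

Put $\theta=x-1/x$. The identity $\tau(\mathcal G\mathcal G^{-1})=1$ becomes

$$\langle h(\theta+h)\rangle=s\,G(s). \tag{13}$$

**A bound on $h$.** With $R_h=(x+[h])^{-1}$ we have $\mathcal G\ge R_h-sR_hAR_h$. Therefore

$$\langle h^2\rangle=\tau\big([h](1/x-\mathcal G)\big)\le\tau F([h])+\frac{s\langle hw\rangle}{x^2},\qquad F(v)=\frac{v^2}{x(x+v)} .$$

On $[0,1]$ we have $F''=2x/(x+v)^3\ge1/8$. Each eigenvalue of $[h]$ is a convex combination of the $h_e$. Jensen's inequality for $F(v)-v^2/16$ thus gives $\tau F([h])\le\langle F(h)\rangle-\mathcal E(h)/16$.

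Define $p(v)=v(\theta+v)/(x+v)$, so that $v^2-F(v)=vp(v)$. We obtain

$$\langle hp(h)\rangle+\frac{\mathcal E(h)}{16}\le\frac{s\langle hw\rangle}{x^2}. \tag{14}$$

Since $p(v)\ge v^2/3$, Hölder's inequality yields

$$\|h\|_3\le C\sqrt s,\qquad \langle hp(h)\rangle+\mathcal E(h)\le Cs^{3/2}. \tag{15}$$

**The height bound.** Set $R=(x+sA)^{-1}$ and split

$$\frac{G_0}x-G(s)=T_1+T_2,\qquad T_1=\int\frac{s\,dN_L}{x\lambda(x\lambda+s)},\qquad T_2=\tau\big(A(R-\mathcal G)\big).$$

By (B), $T_1\le C\sqrt s$. The identity

$$R-\mathcal G=R[h]R-R[h]\mathcal G[h]R \tag{16}$$

gives $0\le T_2\le\langle hw\rangle\le C\sqrt s$. It follows that $G(0^+)=G_0/x$ and

$$\int\frac{s\,dN_x}{\lambda(\lambda+s)}=T_1+T_2\le C\sqrt s .$$

The left side is at least $N_x(s)/2s$. This proves the first assertion.

**The function $h$ is nearly constant.** From now on $o(\cdot)$ refers to $s\to0$ after $D\to\infty$, uniformly in $x$. By (15), $h/\sqrt s$ is bounded in $\|\cdot\|_3$ and $\mathcal E(h/\sqrt s)=O(\sqrt s)$. Assumption (C) then gives $\langle h(w-G_0)\rangle=o(\sqrt s)$.

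Let $h_0\ge0$ solve $h_0(\theta+h_0)=sG_0/x$, so that $h_0=O(\sqrt s)$. Using $(x+v)p(v)=v(\theta+v)$ with (13) and (15), we see that both $p(h_0)$ and $\langle p(h)\rangle$ equal $sG_0/x^2+O(s^{3/2})$. Equation (14) now implies

$$\big\langle(p(h)-p(h_0))(h-h_0)\big\rangle\le\frac s{x^2}\langle h(w-G_0)\rangle+O(s^2)=o(s^{3/2}).$$

Because $p'(v)\ge v/3$ on $[0,1]$, the left side is at least $\|h-h_0\|_3^3/6$. Thus

$$\|h-h_0\|_3=o(\sqrt s).$$

**The scaling function.** The last term of (16) contributes to $T_2$ at most

$$\langle h^2w\rangle\le2h_0^2G_0+2\|h-h_0\|_3\|w\|_{3/2}=o(\sqrt s).$$

The first term contributes $h_0\,\tau(AR^2)+o(\sqrt s)$, and $\tau(AR^2)=G_0/x^2+O(\sqrt s)$ by (B). Hence $T_2=G_0h_0/x^2+o(\sqrt s)$.

This is $o(\sqrt s)$ unless $x\to1$, in which case $\theta\sim2(x-1)$. Evaluating $T_1$ with (B), we find

$$\int\frac{s\,dN_x}{\lambda(\lambda+s)}=\frac{3\pi\alpha}{2x^{3/2}}\sqrt s+G_0\Big(\sqrt{(x-1)^2+G_0s}-(x-1)\Big)+o(\sqrt s). \tag{17}$$

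The two explicit terms are exactly the transforms of the two terms of (11).

To invert, take any $\lambda_j\to0$ and $x_j\in[1,2]$. Pass to a subsequence along which $x_j$ converges and $(x_j-1)^2/\lambda_j$ converges in $[0,\infty]$. By (17), the measures $\lambda_j^{-3/2}v^{-1}dN_{x_j}(\lambda_jv)$ have convergent Stieltjes transforms on the negative axis. They therefore converge vaguely to the corresponding measure, which has no atoms. Integrating $v$ over $[0,1]$ gives (11) along the subsequence. Since the sequences were arbitrary, (11) holds uniformly. ∎

*Proof of (ii).* By congruence, $N_x(\lambda)$ is the negative spectral weight of $\mu+S_\infty-\lambda A$. Let $z_0=x-i\sqrt{1-x^2}$, so that $z_0+1/z_0=\mu$.

Consider (3) with $Z=\mu-Y+it$, where $Y$ is symmetric and $\|Y\|+t$ is small. Writing $\widehat{\mathcal G}=z_0-h$ and expanding gives

$$(1-z_0^2P)h=z_0^2(it-\widehat Y)+O\big((\|h\|_\infty+\|Y\|+t)^2\big).$$

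Since $P_{ee}=r_e\ge r_0$, we can write $P=r_0+(1-r_0)P'$ with $P'$ Markov. Also $|1-r_0z_0^2|>1-r_0$, because $|z_0|=1$ and $z_0^2\ne1$. Thus $1-z_0^2P$ has a bounded inverse in the supremum norm, uniformly in $D$.

The contraction principle gives a solution with $\mathcal G=z_0+O(\|Y\|+t)$. Its imaginary part is negative, so it is the required solution. As it stays bounded when $t\to0$, there is no spectral atom at zero.

The negative spectral weight of $\mu+S_\infty-Y$ is therefore

$$\lim_{t\to0}\frac1\pi\operatorname{Im}\tau\ln(\mu+S_\infty-Y+it).$$

Differentiating along the segment from $0$ to $Y$, we find that it equals

$$f_u+\frac{\sqrt{1-x^2}}{\pi}\,\tau(Y)+O\big(\|Y\|\,\tau|Y|\big).$$

Choose $Y=\lambda A\,\mathbf 1_{L>|\lambda|^{3/4}}$. Then $\|Y\|\le|\lambda|^{1/4}$ and $\tau(Y)=\lambda G_0+O(|\lambda|^{11/8})$. The omitted part of $\lambda A$ has normalized rank $O(|\lambda|^{9/8})$, and it changes the negative weight by at most this amount. This proves (12). ∎

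### The exponents

The slope of (4) is different on the two sides of the threshold. With $\Delta=|\varepsilon-\varepsilon_c|$,

$$x-1\simeq\frac{\Delta}{B_0/B_1-B_1/2}\quad(\varepsilon<\varepsilon_c),\qquad 1-x\simeq\frac{\Delta}{B_0/B_1+3B_1/2}\quad(\varepsilon>\varepsilon_c).$$

Below the threshold, the lowest frequencies follow the Debye law with stiffness $x$. Excess modes start at

$$\omega_*=\frac{x-1}{\sqrt{G_0}}\propto\Delta .$$

In the integrated sense of (11), the reduced VDOS near the transition is

$$\frac{g(\omega)}{3\alpha\omega^2}\simeq1+\frac{2G_0^{3/2}}{3\pi\alpha}\Big(1-\frac{\omega_*^2}{\omega^2}\Big)_+^{1/2}. \tag{18}$$

The network enters only through $G_0$ and $\alpha$. The frequency $\omega_*$ marks the departure from the Debye law, which is the crossover identified with the Boson peak frequency in [1]. The curve (18) is monotone, so it does not locate the maximum of $g/\omega^2$.

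Above the threshold, (12) gives $g(\omega)\propto\omega$, and the Debye law is lost. Equation (5) gives $f_u\simeq\frac{4\sqrt2}{3\pi}(1-x)^{3/2}$.

| Quantity | Cactus approximation [1] | This landscape |
|---|---|---|
| Crossover frequency | $\Delta$ | $\Delta$ |
| Critical VDOS | $\omega^{3/2}$ | $\omega^2$ |
| Excess over Debye | $\Delta^{-1/2}$ | finite |
| Order parameter $\varphi$ | $\Delta^{1/2}$ | $\Delta^{1/2}$ |
| Fraction of unstable modes | $\Delta^{5/2}$ | $\Delta^{3/2}$ |

The linear law for $\omega_*$ agrees with the soft-sphere data of [1,2]. It is also compatible with the square-root law of [5,6], whose control parameter corresponds to the mean curvature $\mu-2$. Below the threshold, $\mu-2=(x-1)^2/x$ is quadratic in $\Delta$. An analogous quadratic law is known for the gap of pinned manifolds [10].

Above the threshold $2-\mu$ is linear in $\Delta$. The two phases therefore do not share the single scaling variable $\omega/\Delta$ used in [1].

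## 4. Boson peak in an amorphous network

Assumptions (A)–(C) hold for stable three-dimensional crystals whose bonds are all equivalent by symmetry, since $w$ is then constant. Examples are the fcc lattice with central springs and the scalar cubic lattice. For the latter, with unit springs, $\alpha=1/6\pi^2$ and $G_0\simeq0.2527$ is Watson's integral. The plateau of (18) is then about $2.60$ times the Debye level.

Now take a stationary ergodic point set in $\mathbb R^3$ with a minimal interparticle distance, restricted to a large cube. Suppose that every point of the cube is within $R_0$ of a node. Join all pairs closer than a fixed range $R_1>6R_0$ by scalar springs.

The spring constants $k_e$ are to lie between two positive constants. They may be any translation-covariant local function of the point set, or be approximable in mean square by such functions, uniformly in the volume. Assumption (A) holds because $r_e\ge|b_e|^2/\Lambda$.

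**Low-frequency bounds.** The network is roughly isometric to a lattice cube and satisfies its Nash inequality. Hence the projector $\Pi_\lambda$ on the nonzero modes below $\lambda$ has diagonal entries at most $C\lambda^{3/2}$. This gives the bound in (B).

The Debye asymptotics in (B) is the standard result of homogenization for the harmonic network: the invariance principle and the Harnack inequality give a local limit theorem [17]. We take it as input.

Let $N_e(\lambda)=(\widehat\Pi_\lambda)_e=b_e^TA\Pi_\lambda b_e/r_e$. The diagonal bound gives $N_e(\lambda)\le C\lambda^{1/2}$, while the bond average of $N_e(\lambda)$ is $N_L(\lambda)\le C\lambda^{3/2}$. Its $p$-norm is therefore at most $C\lambda^{1/2+1/p}$. Since $w_e=\int_0^\infty N_e(\lambda)\lambda^{-2}d\lambda$ and $N_e\le1$,

$$\|w\|_p\le C_p\qquad(p<2). \tag{19}$$

**Slowly varying functions.** Let $U$ have rows $y_e^T$. Treating $f$ as a diagonal matrix,

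$$D\,\mathcal E(f)=\|U^Tf(1-UU^T)\|_{\rm HS}^2 .$$

Each triangle of bonds carries a self-stress $v$, with entries $\pm k_e^{-1/2}$ and $U^Tv=0$. For this vector,

$$|U^Tfv|^2\ge\Lambda^{-1}\big[(f_1-f_2)^2+(f_2-f_3)^2+(f_3-f_1)^2\big].$$

Each bond belongs to boundedly many triangles. The sum of these brackets over all triangles is thus at most $CD\,\mathcal E(f)$.

Nearby bonds are linked by short chains of triangles. Indeed, a bond longer than $3R_0$ forms a triangle with two bonds shorter by at least $R_0/2$, through a node near its midpoint. Bonds of length at most $3R_0$ connect the network along any segment, and two of them sharing a node lie in a triangle.

Let $f^{(\ell)}$ be the $r$-weighted average of $f$ over blocks of side $\ell$. The chains give

$$\|f-f^{(\ell)}\|_2^2\le C_\ell\,\mathcal E(f). \tag{20}$$

**Self-averaging.** The quantities $r_e=b_e^TL^{-1}b_e$ and $r_ew_e=b_e^TL^{-2}b_e$ are approximable in mean by local functions. Replacing $L^{-j}$, for $j=1,2$, by a polynomial $q(L)$ makes a mean error at most $\int\lambda|\lambda^{-j}-q(\lambda)|\,dN_L$. The bound in (B) makes this uniformly small for a suitable $q$.

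The ergodic theorem and (19) now give $\|w^{(\ell)}-G_0\|_{3/2}\to0$ as $\ell\to\infty$ after $D\to\infty$. Finally write

$$\langle f(w-G_0)\rangle=\langle f^{(\ell)}(w^{(\ell)}-G_0)\rangle+\langle(f-f^{(\ell)})w\rangle .$$

For $\|f\|_3\le1$ the first term is small when $\ell$ is large. At fixed $\ell$ the second tends to zero with $\mathcal E(f)$. This follows from (19) with $3/2<p<2$, by interpolating between (20) and the bound on $\|f\|_3$. Hence (C) holds.

## 5. Boson peak in a marginal glass

In (1) the disorder on each bond was matched to the local geometry. We now show that, for weak bare springs, the stable states produce this matching themselves.

Take bond vectors $a_e$ spanning $\mathbb R^D$, let $u_e=a_e\cdot u$, and consider

$$E(u)=\sum_e\Big[\frac\kappa2|u_e|^2+V_e(u_e)\Big].$$

Each $V_e$ may have its own covariance function $B_e$, with $B_e''(0)=J_e^2$. We assume only that $J_e$ and $|a_e|$ lie between positive constants and that $\|\sum_ea_ea_e^T\|$ is bounded. Let $(k_e)$ be the unique maximizer, over nonnegative values, of the strictly concave function

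$$\ln\det\Big(\sum_ek_ea_ea_e^T\Big)-\sum_e\frac{k_e^2}{2J_e^2}. \tag{21}$$

**Theorem 3.** *Fix $\varrho>0$. Take $f_0>0$ small, then $\kappa$ small, then $n$ large, uniformly in the volume. Consider the stationary points with at most $f_0K$ unstable modes. Apart from a fraction $e^{-cK}$ of their mean number, they have a spectrum within Lévy distance $\varrho$ of the critical spectrum $N_1$ of the network $b_e=\sqrt{k_e}\,a_e$.*

*Proof.* The derivative of (21) in $k_e$ is positive at $k_e=0$, so the maximizer is interior. It satisfies $k_e=J_e^2\,a_e^TL^{-1}a_e$, that is, $r_e=k_e^2/J_e^2$. Since $r_e\le1$, we get $k_e\le J_e$, so $\|L\|$ is bounded. Then $k_e\ge J_e^2|a_e|^2/\|L\|$, and (A) holds.

The Hessian has exactly the form (2), except that $m_e$ has mean $\kappa/k_e$. Formula (6) holds with a different constant prefactor, which we drop. Replacing the means by zero changes the weight by a factor between $e^{\pm C\kappa K(1+\|m\|_2^2)}$.

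For small $\kappa$, the upper bound in the proof of Theorem 1 therefore bounds the rate of any set of values of $m$ by the supremum on that set of

$$\Phi(\bar m)-\tfrac12\bar m^2-\tfrac1{16}\|m_\perp\|_2^2+C\kappa(1+\bar m^2). \tag{22}$$

We next show that stability forces $\bar m$ to be at least about $2$. Given $\varrho'>0$, choose a smooth compactly supported $\chi\ge0$ with $\int\chi\,d\sigma=1$ and $\int\lambda\chi\,d\sigma\le-2+\varrho'$. The resolvent estimate gives $\mathbb E\chi(S)=1+o(1)$ in norm. For fixed $m$, concentration shows that, outside an event of probability $e^{-cnK}$,

$$\tau\big(M\chi(S)\big)\le\bar m-2+\varrho'(2+\|m\|_2),\qquad \tau S^2\le4 .$$

As before, the exceptional event is negligible by (7). If $M$ has at most $f_0K$ negative eigenvalues, Cauchy–Schwarz gives

$$\tau\big(M\chi(S)\big)\ge-\|\chi\|_\infty\sqrt{f_0}\,(2+\|m\|_2).$$

For small $f_0$ it follows that $\bar m\ge2-2\varrho'(2+\|m\|_2)$.

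The function $\Phi(\bar m)-\bar m^2/2$ decreases strictly for $\bar m>0$. As $\varrho'$ and $\kappa$ tend to zero, the supremum of (22) on the allowed set tends to $\Phi(2)-2$. It is strictly smaller outside any neighbourhood of $\bar m=2$, $m_\perp=0$.

Conversely, the lower bound in the proof of Theorem 1, with $\bar m$ in a short interval just above $2$, attains $\Phi(2)-2$ up to $O(\kappa)$ and an arbitrarily small error. Among these points, those with more than $f_0K$ unstable modes have either an atypical $S$ or $\|m_\perp\|_2\ge c(f_0)>0$. By (22) they are exponentially fewer when $\kappa$ is small enough.

The stable points thus concentrate at $m=2=\mu(1)$, and their spectrum is close to $N_1$. ∎

As an example, put identically distributed potentials on the amorphous network of Section 4. On a box of positive values containing the maximizer, the Hessian of (21) lies between two negative constants. Projected gradient ascent therefore converges geometrically in mean square, uniformly in the volume. Each iterate is approximable by local functions because $r_e$ is, so the $k_e$ meet the requirements of Section 4.

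Theorem 2 then applies with $x=1$. The most numerous stable states have

$$N_1(\omega^2)\sim\Big(\alpha+\frac{2G_0^{3/2}}{3\pi}\Big)\omega^3 ,$$

where $\alpha$ and $G_0$ are those of the springs (21). The excess reaches zero frequency although no parameter was adjusted to the local geometry.

## 6. Conclusions

The saddle–phonon scenario of [1,2] holds exactly in a finite-dimensional landscape with phonons and topological disorder. A threshold energy separates stable stationary points from saddles, and the onset of the excess modes moves linearly to zero on approaching it. The $\omega^{3/2}$ law, the diverging height and the exponent $5/2$ do not hold there, so they are not universal features of the transition. They are replaced by (5) and (11).

Our results concern the integrated VDOS of this landscape, rather than the uncorrelated-position ensemble of [1]. The frequency is sent to zero after $n\to\infty$, so the quasilocalized $\omega^4$ modes seen in simulations [18] are outside their scope. The counting is annealed, except for the statement about typical samples at $\kappa\ge1$. Finite $n$, and quenched counting at small $\kappa$, remain open.
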